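# On the uniqueness of the Treves criterion.

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Treves, the conserved functionals of the KdV equation are those with zero residue on all Laurent series $2/x^2+q_0+\sum_{j\ge2}q_jx^j$. We determine all the Laurent series on which these functionals vanish. We then prove that a set of such series, with poles of bounded order, characterizes the conserved functionals if and only if it contains a Zariski dense part of the Treves family; otherwise, almost every functional vanishes on it. The necessity of a density condition is established for all Gelfand–Dickey hierarchies, and disproves a conjecture of Dickey on the Boussinesq theory. Finally, we give a new KdV criterion based on poles of unbounded order.

**Keywords:** KdV and Gelfand–Dickey hierarchies, conservation laws, formal Laurent series, Bäcklund transformation.

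**AMS Subject classifications:** 35Q53, 37K10, 37K35, 34M35.

## 1. Introduction.

In 2001, Treves [Tre] showed that the conservation laws of the KdV equation $q_t=q_{xxx}-6qq_x$ can be recognized by computing a residue. Let $h$ be the integral of a differential polynomial, and evaluate it on formal Laurent series by reading the integral as the coefficient of $x^{-1}$. Then the following are equivalent:

a) *$h$ is conserved by the KdV equation;*

b) *$h$ vanishes on the family $\mathcal U$ of all series $2/x^2+q_0+\sum_{j\ge2}q_jx^j$.*

Dickey gave shorter proofs [D1, D4]. Morosi and Pizzocchero [MP1] derived a) $\Rightarrow$ b) from two facts: conserved functionals are Bäcklund invariant, and $\mathcal U$ consists of Bäcklund transforms of power series. They later applied this idea to the AKNS equation [MP2]. Dickey [D2, D3] found three families on which the Boussinesq functionals vanish, and proposed analogues for all Gelfand–Dickey (GD) hierarchies. He conjectured that two of the three families characterize the Boussinesq functionals, and asked whether the third is needed.

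Each of these works exhibits particular series. Here we ask for *all* series on which the conserved functionals vanish ("null" series), and for *all* sets that can replace $\mathcal U$ in b) ("tests"). For KdV we answer the first question completely (Prop. 2.6). We answer the second for poles of bounded order: the tests are exactly the null sets containing a dense part of $\mathcal U$ (Cor. 2.5). The bound on the poles cannot be removed (Prop. 2.7).

The main result, Prop. 2.4, holds for every GD hierarchy. If a null set with bounded poles is not dense in the analogue of $\mathcal U$, then almost all functionals vanish on it. In particular Dickey's conjecture is false, even if all three of his families are used. The argument has three steps.

I) At a null operator, either the conserved functionals have infinitely many independent differentials, or the operator has no monodromy for any value of the spectral parameter.

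II) Operators of the second kind come from regular ones by iterated Bäcklund transformations. They form explicit families, and among the singular ones $\mathcal U$ alone has the least codimension.

III) A count of partitions shows that this least codimension is critical. On a set with one more constraint, there are far fewer polynomial functions than there are functionals.

For GD hierarchies beyond KdV we prove the necessity of the density condition; the sufficiency of $\mathcal U$ is not treated here. The counterexamples to Dickey's conjecture come from the count and are not written down.

Section 2 fixes the language and states the results. Section 3 reviews the Miura and Bäcklund transformations and contains II); experts may just read the statements of Lemma 3.2 and Cor. 3.3. Sections 4 and 5 contain I) and III). Section 6 proves the statements specific to KdV.

**Some terminology.** Vector spaces are over $\mathbb C$ unless stated otherwise. The *order* of a nonzero Laurent series is its lowest exponent. The series is *monic* if the corresponding coefficient is $1$, and *even* if it contains only even powers. Throughout, $n\ge2$ is fixed and $b:=n(n-1)/2$.

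## 2. Formal variational calculus, residue tests and the main statements.

Let $\mathfrak F$ be the algebra of polynomials without constant term in the indeterminates $\xi_i^{(j)}$ ($2\le i\le n$, $j\ge0$), with the derivation $\partial\xi_i^{(j)}=\xi_i^{(j+1)}$. We give $\xi_i^{(j)}$ the *weight* $i+j$. A *functional* is a class $f=\int F\in\mathfrak F/\operatorname{Im}\partial$ [GD]. We write $\mathfrak G_w$ for the finite dimensional space of functionals with a density of weight $\le w$.

Let $\mathcal Q:=\mathbb C((x))$, and let $\int q$ be the coefficient of $x^{-1}$ in $q\in\mathcal Q$. We denote by $\mathcal L$ the set of operators
$$L=\partial^n+u_2\partial^{n-2}+\dots+u_n,\qquad u_i=\sum_j u_{i,j}x^j\in\mathcal Q .$$
We denote by $\mathcal L_N$ the subset where all $u_i$ have poles of order $\le N$; the operators in $\mathcal L_0$ are called *regular*. A set has *bounded poles* if it lies in some $\mathcal L_N$.

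A functional $f=\int F$ is evaluated by $f(L):=\int F(u_2,\dots,u_n)$. On each $\mathcal L_N$, this is a polynomial in finitely many $u_{i,j}$. Every functional vanishes on regular operators.

Put $Y_j(\chi):=(\partial+\chi)^j1$. The Riccati equation associated with $L\psi=z^n\psi$ is
$$Y_n(\chi)+\sum_{i=2}^n u_iY_{n-i}(\chi)=z^n. \tag{2.1}$$
It has a unique solution $\chi=z+\sum_{k\ge1}\chi_kz^{-k}$, and $\chi_k$ is a differential polynomial of weight $k+1$ in the $u_i$. We set
$$h_k:=\int\chi_k,\qquad \mathfrak Z:=\operatorname{span}\{h_k\mid k\ge1\}.$$
Up to nonzero factors, the $h_k$ are the usual GD functionals $\int\operatorname{res}_\partial L^{k/n}$ [Wil].

For $n=2$ we identify $L=\partial^2-q$ with $q$. Then $\mathfrak Z$ is the space of all conserved KdV functionals. The field $u$ of [Tre, MP1] is $q/2$.

**2.1 Definition.**

i) $L$ is *null* if $h_k(L)=0$ for all $k$. A set is null if all its elements are.

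ii) $L$ is *stably null* if, for some $J$, every operator whose coefficients agree with those of $L$ modulo $x^J\mathbb C[[x]]$ is null.

iii) For $S\subset\mathcal L$, $\operatorname{Ann}S$ is the space of functionals vanishing on $S$. We call $S$ a *test* if $\operatorname{Ann}S=\mathfrak Z$.

**2.2 Definition.**

i) If $L=A\circ(\partial-v)$, with $v\in\mathcal Q$ and $A$ a differential operator, then $(\partial-v)\circ A\in\mathcal L$ is a *Bäcklund transform* of $L$.

ii) $\mathcal U$ is the set of Bäcklund transforms of regular operators $L$ obtained with $v=\varphi_x/\varphi$, where $L\varphi=0$ and $\varphi$ has order $1$.

iii) $L$ is *monodromy free* if, for each $\lambda\in\mathbb C$, the equation $L\psi=\lambda\psi$ has $n$ independent solutions in $\mathcal Q$.

For $n=2$, the transformation in i) is $v_x+v^2\mapsto-v_x+v^2$, and $\mathcal U$ is the Treves family [MP1]. The operators in iii) are the formal version of the spectrally meromorphic operators of [GN].

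The vanishing in the Treves theorem is forced by conditions on finitely many coefficients. Our first result shows that the Bäcklund method of [MP1], once iterated, produces every vanishing statement of this kind.

**2.3 Proposition.** *For $L\in\mathcal L$ the following are equivalent:*

a) *$L$ is stably null;*

b) *$L$ is monodromy free;*

c) *$L$ is obtained from a regular operator by finitely many Bäcklund transformations.*

The new implication here is a) $\Rightarrow$ b).

We say that $S$ is *dense in* $\mathcal U$ if every polynomial in the $u_{i,j}$ vanishing on $S\cap\mathcal U$ vanishes on $\mathcal U$. The main result is the following.

**2.4 Proposition.** *Let $S\subset\mathcal L$ be a null set with bounded poles. If $S$ is not dense in $\mathcal U$, then*
$$\frac{\dim(\mathfrak G_w\cap\operatorname{Ann}S)}{\dim\mathfrak G_w}=1-O(w^{-1/2})\qquad(w\to\infty).$$

**2.5 Corollary.**

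i) *For every $n$, a test with bounded poles is null and dense in $\mathcal U$.*

ii) *For $n=2$, a set with bounded poles is a test if and only if it is null and dense in $\mathcal U$.*

iii) *For $n=3$, the union of Dickey's families (i), (ii), (ii\*) of [D3] is not a test.*

The last two statements concern KdV.

**2.6 Proposition.** *Let $n=2$ and $q=\sum_jq_jx^j$.*

i) *Suppose $q$ has at most a double pole. Then $q$ is null if and only if either $q$ is even, or there is an integer $m\ge0$ such that*
$$q_{-2}=m(m+1),\qquad q_{-1}=q_1=\dots=q_{2m-1}=0. \tag{2.2}$$

ii) *Let $N\ge3$. Choose arbitrarily $q_{-N}\ne0$ and the coefficients $q_j$ with $j>-N$, $j\not\equiv-1 \pmod N$. There is exactly one null series of order $-N$ with these coefficients. Each remaining coefficient is a polynomial in $q_{-N}^{-1}$ and the preceding ones.*

The conditions (2.2) are the trivial monodromy conditions of Duistermaat and Grünbaum [DG].

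**2.7 Proposition.** *Let $n=2$. For $k\ge1$, let $\mathcal E_k$ be the set of series*
$$q=r^2-2r_x+\frac{r_{xx}}{2r}-\frac{r_x^2}{4r^2},\qquad r\ \text{even, of order }-2k. \tag{2.3}$$
*Then $\mathcal E_k$ is null, and every functional in $\mathfrak G_{6k+2}$ vanishing on $\mathcal E_k$ is conserved. A union $\bigcup_{k\in I}\mathcal E_k$ is a test if and only if $I$ is infinite.*

## 3. A review of the Miura and Bäcklund transformations.

The ideas in this Section are known. Poles of Schrödinger operators are removed by Bäcklund transformations in [DG], and the refactorization used below is the generation procedure for Miura opers of [MV, VW]. We give proofs because we must keep track of weights.

We first recall the Frobenius method [Inc]. Let $K\supset\mathbb C$ be a field and $\lambda\in K$. Suppose $L\psi=\lambda\psi$ has $n$ solutions in $K((x))$, independent over $K$. They can be chosen with distinct orders $\rho_1,\dots,\rho_n$. Expressing $L-\lambda$ through their Wronskians gives $u_i=O(x^{-i})$. The $\rho_i$ are then the roots of the indicial polynomial, called the *exponents*. They do not depend on $\lambda$, and their sum is $b$.

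Conversely, for an operator with $u_i=O(x^{-i})$ and these exponents, the recursion for the coefficients of $\psi$ is obstructed at finitely many steps only. So the existence of $n$ independent Laurent solutions amounts to finitely many polynomial equations in $\lambda$ and the $u_{i,j}$. This has two consequences.

**(F1)** $L$ is monodromy free if such solutions exist for infinitely many complex $\lambda$, or for one $\lambda$ transcendental over $\mathbb C$.

**(F2)** The set $\mathcal M_\rho$ of monodromy free operators with exponents $\rho=(\rho_1,\dots,\rho_n)$ is defined in $\mathcal L_N$, for $N\ge n$, by finitely many polynomial equations.

**3.1 Lemma.** *Let $\tilde L$ be a Bäcklund transform of $L$. Then $h_k(\tilde L)=h_k(L)$ for all $k$. If $L$ is monodromy free, so is $\tilde L$.*

**Proof.** We have $\tilde L(\partial-v)=(\partial-v)L$. Apply this to a formal solution of $\psi_x=\chi\psi$. It follows that the solution of (2.1) for $\tilde L$ is $\chi+\partial\log((\chi-v)/z)$. The logarithm belongs to $z^{-1}\mathcal Q[[z^{-1}]]$, so its derivative has no residue.

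For $\lambda\ne0$, the operator $\partial-v$ maps $\ker(L-\lambda)$ injectively into $\ker(\tilde L-\lambda)$. The second claim now follows from (F1). $\diamond$

Let $\rho\in\mathbb Z^n$ have sum $b$, and extend it to $\mathbb Z$ by $\rho_{i+n}=\rho_i+n$. Its number of inversions
$$\ell(\rho):=\#\{(i,j)\mid 1\le i\le n,\ j>i,\ \rho_i>\rho_j\}$$
is finite. Consider the $n$-periodic sequences $v=(v_i)_{i\in\mathbb Z}$ with
$$v_i\in\frac{\rho_i-i+1}{x}+\mathbb C[[x]],\qquad v_1+\dots+v_n=0,$$
and their Miura transforms
$$M_i(v):=(\partial-v_{i+n-1})\cdots(\partial-v_{i+1})(\partial-v_i).$$
The exponents of $M_i(v)$ are $\rho_j-i+1$ for $i\le j<i+n$. Moreover $M_{i+1}(v)$ is a Bäcklund transform of $M_i(v)$, and $M_{i+n}=M_i$. So, if one $M_i(v)$ is monodromy free, all are.

Let $\mathcal V_\rho$ be the set of $v$ with this property, and $\mathcal A_\rho$ the ring of polynomial functions on it. The set $\mathcal V_\rho$ is invariant under $v(x)\mapsto t\,v(tx)$. Hence $\mathcal A_\rho$ is graded, the coefficient of $x^{k-1}$ in $v_i$ having weight $k$. We put
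$$P(s):=\prod_{k\ge1}(1-s^k)^{-(n-1)}.$$

**3.2 Lemma.** *Suppose $\mathcal V_\rho\neq\emptyset$. Then:*

i) *$\rho_1,\dots,\rho_n$ are distinct modulo $n$;*

ii) *$\mathcal A_\rho$ is an integral domain, with Hilbert series $P(s)\prod_{j=1}^{\ell(\rho)}(1-s^{k_j})$ for some positive integers $k_j$;*

iii) *for $v\in\mathcal V_\rho$, $M_1(v)$ is an iterated Bäcklund transform of a regular operator.*

**Proof.** For $v\in\mathcal V_\rho$, the operator $D:=(\partial-v_{i+1})(\partial-v_i)$ is a right factor of $M_i(v)$. It therefore has two independent solutions in $\mathcal Q$. Their orders are its exponents $\rho_i-i+1$ and $\rho_{i+1}-i+1$, so $\rho_i\ne\rho_{i+1}$ for all $i$.

We use induction on $\ell(\rho)$. If $\ell(\rho)=0$, the sequence $\rho$ is strictly increasing, which forces $\rho_i=i-1$. Then the $v_i$ are arbitrary power series with sum zero, and all claims hold.

Otherwise, $k:=\rho_i-\rho_{i+1}>0$ for some $1\le i\le n$. Let $\rho'$ be obtained by exchanging these two entries and their translates by $n\mathbb Z$. Then $\ell(\rho')=\ell(\rho)-1$.

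Let $\varphi$ be the monic solution of $\varphi_x=v_i\varphi$; it has order $\rho_i-i+1$. Let $\varphi_0$ be the monic solution of $D\varphi_0=0$ with order $\rho_{i+1}-i+1$ and no term in $x^{\rho_i-i+1}$. For $c\in\mathbb C$ put
$$v_i':=\frac{(\varphi_0+c\varphi)_x}{\varphi_0+c\varphi},\qquad v'_{i+1}:=v_i+v_{i+1}-v'_i .$$
Extend these periodically and leave the other entries unchanged. Then $D=(\partial-v'_{i+1})(\partial-v'_i)$. Thus $M_i(v')=M_i(v)$ and $v'\in\mathcal V_{\rho'}$.

The map $(v,c)\mapsto v'$ is a bijection $\mathcal V_\rho\times\mathbb C\to\mathcal V_{\rho'}$. Indeed, $v'$ determines $D$, and $\varphi$ is the unique monic solution of $D$ with the larger exponent. The number $c$ is the coefficient of $x^{\rho_i-i+1}$ in the monic solution of $\phi_x=v_i'\phi$.

By the Frobenius recursion, this map and its inverse are polynomial in the coefficients. They are homogeneous if $c$ has weight $k$. Hence $\mathcal A_{\rho'}\cong\mathcal A_\rho[c]$ as graded rings, and i), ii) pass from $\rho'$ to $\rho$. So does iii), because $M_i(v)=M_i(v')$. $\diamond$

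A monodromy free operator can be written as $M_1(v)$ with its exponents in any prescribed order. To do so, choose solutions $\psi_i$ of $L\psi=0$ with orders $\rho_i$, and put $v_1=\partial\psi_1/\psi_1$. Then repeat the procedure with the series $(\partial-v_1)\psi_j$, $j\ge2$, which have orders $\rho_j-1$. Thus $\mathcal M_\rho=M_1(\mathcal V_\rho)$.

**3.3 Corollary.** *Let $\rho_1>\dots>\rho_n$ and $\mathcal M_\rho\ne\emptyset$. Exactly one of the following occurs:*

i) *$\ell(\rho)=b$, and $\mathcal M_\rho$ is the set of regular operators;*

ii) *$\ell(\rho)=b+1$, and $\mathcal M_\rho=\mathcal U$;*

iii) *$\ell(\rho)\ge b+2$.*

**Proof.** We have $\ell(\rho)=\sum_{1\le i<j\le n}\lceil(\rho_i-\rho_j)/n\rceil\ge b$. By Lemma 3.2 i), no difference $\rho_i-\rho_j$ is a multiple of $n$.

If $\ell(\rho)=b$, then $\rho_1-\rho_n<n$, so $\rho=(n-1,\dots,0)$. The solutions are then power series with an invertible Wronskian, so the operator is regular. The converse is clear.

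If $\ell(\rho)=b+1$, then $n<\rho_1-\rho_n<2n$ and all the other differences are less than $n$. The sequence $(\rho_n+n,\rho_2,\dots,\rho_{n-1},\rho_1-n)$ is then decreasing, with sum $b$ and range less than $n$. So it equals $(n-1,\dots,0)$, and $\rho=(n,n-2,\dots,1,-1)$.

Finally, $M_0(v)$ has the ordered exponents $(1,0,2,\dots,n-1)$ exactly when $M_1(v)$ has the ordered exponents $(-1,1,\dots,n-2,n)$. In the monodromy free case, the former means that $M_0(v)$ is regular and $v_0=\varphi_x/\varphi$, with $\varphi$ a solution of order $1$. Hence $\mathcal M_\rho=\mathcal U$. $\diamond$

## 4. Null operators of finite rank: proof of Prop. 2.3.

Consider the variations $\delta L=\sum_{i\ge2}\delta u_i\,\partial^{n-i}$ with $\delta u_i\in\mathbb C[[x]]$. The differentials $dh_k(L)$ are linear forms on this space. We call the dimension of their span the *rank* of $L$.

**4.1 Lemma.** *A null operator of finite rank is monodromy free.*

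**Proof.** Put $\zeta:=1/z$. Let $\mathcal O:=\mathbb C[[x,\zeta]]$, a unique factorization domain, and let $\mathbb F$ be its field of fractions. Then $\mathbb F$ is a differential subfield both of $\mathcal Q((\zeta))$ and of $K((x))$, where $K:=\mathbb C((\zeta))$. The series $\chi$ lies in $\mathcal Q((\zeta))$. We will show that it lies in $\mathbb F$, and then expand it in $K((x))$.

*Step 1: $\chi\in\mathbb F$.* Linearizing (2.1) gives
$$T\,\delta\chi=-\sum_{i=2}^n Y_{n-i}(\chi)\,\delta u_i,\qquad T=nz^{n-1}(1+\zeta T_1),$$
where $T_1$ is a differential operator with coefficients in $\mathcal Q[[\zeta]]$. The formal adjoint $T^*$ has the same form, so it is invertible on $\mathcal Q((\zeta))$. Let $\Gamma:=(T^*)^{-1}1$, a nonzero element of $\zeta^{n-1}\mathcal Q[[\zeta]]$. Then
$$\sum_k dh_k(L)[\delta L]\,\zeta^k=\int\Gamma\,T\delta\chi=-\sum_{i=2}^n\int\Gamma\,Y_{n-i}(\chi)\,\delta u_i .$$

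Since the rank is finite, the principal parts of the $\zeta$-coefficients of $\Gamma Y_j(\chi)$, $0\le j\le n-2$, span a finite dimensional space. Their poles thus have bounded order, and $\Gamma Y_j(\chi)\in\mathcal O[1/x]$.

For $n\ge3$ we get $\chi=\Gamma Y_1(\chi)/\Gamma\in\mathbb F$. For $n=2$ we have $T=\partial+2\chi$, so $\chi=(1+\Gamma_x)/(2\Gamma)\in\mathbb F$.

*Step 2: the poles of $\chi$ away from $x\zeta=0$.* Let $p$ be a prime of $\mathcal O$ not associated with $x$ or $\zeta$. By Weierstrass preparation, we may take $p$ to be a distinguished polynomial in $x$. By Weierstrass division, $p$ does not divide $p_x$. The $u_i$ and $z$ have no pole along $p$.

If $\chi$ had a pole of order $\nu\ge2$ along $p$, then $Y_j(\chi)$ would have a pole of order exactly $j\nu$. This contradicts (2.1).

If the pole is simple, write $\chi=m\,p_x/p$, with $m$ a unit of the local ring at $p$. By induction,
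$$Y_j(\chi)=m(m-1)\cdots(m-j+1)\,(p_x/p)^j+O(p^{1-j}).$$
By (2.1), $m$ is congruent modulo $p$ to an integer $m_p\in\{1,\dots,n-1\}$.

Let $G:=\prod p^{m_p}$, the product being over these finitely many poles. Let $\mu\ge0$ be the degree of $G$ in $x$, and set
$$\theta:=\chi-z-G_x/G .$$
We have $G\in x^\mu(1+\zeta\mathcal Q[[\zeta]])$, so $\int G_x/G=\mu$. Since $L$ is null, in $\mathcal Q((\zeta))$ we obtain
$$\theta\in-\mu/x+\zeta\mathcal Q[[\zeta]],\qquad\int\theta=-\mu. \tag{4.1}$$
In particular $\theta$ has no pole along $\zeta$. By construction it has none along the primes $p$ above. Hence $\theta\in\mathcal O[1/x]$, where the two expansions coincide.

*Step 3: the pole at $x=0$.* We now work in $K((x))$, where $G_x/G$ is a power series. Suppose $\theta$ has leading term $c\,x^{-\nu}$ with $\nu\ge2$. By (4.1), $0\ne c\in\zeta\mathbb C[[\zeta]]$, so $c$ is transcendental over $\mathbb C$.

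The leading term of $Y_j(\chi)$ is $c^jx^{-j\nu}$. The lowest order among the summands on the left of (2.1) is negative, so the terms of that order must cancel. Different summands carry different powers of $c$. This gives a nontrivial polynomial equation for $c$ over $\mathbb C$, a contradiction.

By (4.1), then, $\theta=-\mu/x+\theta_0$ with $\theta_0\in\mathcal O$. Therefore
$$\psi:=x^{-\mu}\,G\,\exp\Big(zx+\int_0^x\theta_0\,dx\Big)\in K((x))$$
satisfies $\psi_x=\chi\psi$, and hence $L\psi=z^n\psi$.

*Step 4: a full set of solutions.* Replace $z$ by $e^{2\pi ij/n}z$, for $0\le j<n$. This yields solutions $\psi_j\in K((x))$, with logarithmic derivatives $\chi^{[j]}\in\mathbb F$. Their Wronskian is $\prod_j\psi_j$ times $\det(Y_l(\chi^{[j]}))_{0\le l,j<n}$.

This determinant belongs to $\mathbb F$. In $\mathcal Q((\zeta))$, its leading term is the Vandermonde determinant of the $e^{2\pi ij/n}z$, so it is nonzero. Since $z^n$ is transcendental, (F1) applies. $\diamond$

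**Proof of Prop. 2.3.** If $L$ is stably null, all $dh_k(L)$ vanish on one subspace of finite codimension. So $L$ has finite rank, and Lemma 4.1 gives a) $\Rightarrow$ b).

Lemma 3.2 iii) gives b) $\Rightarrow$ c). By Lemma 3.1, c) implies that $L$ is monodromy free and null. In particular all monodromy free operators are null, and (F2) gives b) $\Rightarrow$ a). $\diamond$

## 5. Counting functionals: proof of Prop. 2.4.

For $S\subset\mathcal L$, let $\operatorname{cod}_wS$ be the codimension of $\mathfrak G_w\cap\operatorname{Ann}S$ in $\mathfrak G_w$. This is the dimension of the space of restrictions to $S$, so it is subadditive under finite unions. Put
$$\gamma:=\pi\sqrt{(n-1)/6},\qquad\Phi_a(w):=w^{-(2a+n)/4}e^{2\gamma\sqrt w}.$$
Note that $\Phi_{a+1}(w)=w^{-1/2}\Phi_a(w)$.

**5.1 Lemma.** *Let $B=gP+g_0=\sum_jB_js^j$ have nonnegative coefficients. Here $g,g_0$ are polynomials, and $g$ vanishes at $s=1$ to order exactly $a$. Then $\sum_{j\le w}B_j\sim C\,\Phi_a(w)$ for some $C>0$.*

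**Proof.** We use Ingham's Tauberian theorem, in the form [BJM, Theorem 1.1 and Remark 2]. Let $B$ have nonnegative coefficients and converge for $|s|<1$. Suppose $B(e^{-t})\sim C_1t^\beta e^{\gamma^2/t}$ as $t\to0$ in each sector $|\operatorname{Im}t|\le\Delta\operatorname{Re}t$. Then
$$\sum_{j\le w}B_j\sim C\,w^{-\beta/2-1/4}e^{2\gamma\sqrt w}.$$
By the modular transformation of Euler's product, $P(e^{-t})\sim(t/2\pi)^{(n-1)/2}e^{\gamma^2/t}$ in these sectors. So the hypothesis holds with $\beta=a+(n-1)/2$. $\diamond$

The Hilbert series of $\mathfrak F$ is $\Pi-1$, where
$$\Pi(s)=\prod_{i=2}^n\prod_{k\ge i}(1-s^k)^{-1}=P(s)\prod_{i=2}^n\prod_{k=1}^{i-1}(1-s^k).$$
The last product has $b$ factors. The map $\partial$ is injective on $\mathfrak F$ and raises weights by one. So the functionals have Hilbert series $(1-s)(\Pi-1)$, and
$$\dim\mathfrak G_w\sim C\,\Phi_{b+1}(w). \tag{5.1}$$
It therefore suffices to show that $\operatorname{cod}_wS=O(\Phi_{b+2}(w))$.

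By a *variety of codimension $\ge\kappa$* in $\mathcal L_N$ we mean the inverse image of such a variety under the projection onto finitely many coordinates $u_{i,j}$.

**5.2 Lemma.** *Let $N\ge n$ and $\kappa\ge1$. The null operators in $\mathcal L_N$ are covered by finitely many sets $\mathcal M_\rho$ and one variety $Z$ of codimension $\ge\kappa$.*

**Proof.** For each $\rho$, let $g_{\rho,1},g_{\rho,2},\dots$ be the finitely many polynomials defining $\mathcal M_\rho$ in $\mathcal L_N$. Introduce auxiliary unknowns $t_{\rho,m}$, and consider the following system:

- $h_k=0$ for all $k$;
- all $\kappa\times\kappa$ minors of the matrix $(\partial h_k/\partial u_{i,j})_{j\ge0}$ vanish;
- $\sum_mt_{\rho,m}\,g_{\rho,m}=1$ for all $\rho$.

A solution would give a null operator of finite rank lying in no $\mathcal M_\rho$. By Lemma 4.1 there is none.

Hilbert's Nullstellensatz holds over $\mathbb C$ for countably many variables [Lan]: every proper ideal has a zero. Hence a finite subsystem already has no solution. It involves only $h_1,\dots,h_{k_0}$, for some $k_0$, and a finite set $\Sigma$ of exponents.

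Let $L\in\mathcal L_N$ be null and outside $\bigcup_{\rho\in\Sigma}\mathcal M_\rho$. It satisfies the equations of the first and third kinds in this subsystem, for suitable $t_{\rho,m}$. So the Jacobian of $h_1,\dots,h_{k_0}$ has rank $\ge\kappa$ at $L$. Every component of $\{h_1=\dots=h_{k_0}=0\}$ through $L$ then has codimension $\ge\kappa$. We take for $Z$ the union of all components of codimension $\ge\kappa$. $\diamond$

**5.3 Lemma.** *If $Z\subset\mathcal L_N$ is a variety of codimension $\ge\kappa:=(N+2)(b+2)$, then $\operatorname{cod}_wZ=O(\Phi_{b+2}(w))$.*

**Proof.** We may assume $Z\neq\emptyset$. Put $d:=\frac{b+2}{2\gamma}\sqrt w\log w$. Expanding the square root in $\Phi_a$, we find for fixed $a$ and $c$
$$\Phi_a(w+cd)\sim\Phi_{a-c(b+2)}(w). \tag{5.2}$$
We split the monomials of weight $\le w$ in $\mathfrak F$ into two groups.

*Monomials with more than $d$ factors.* Replace each factor $\xi_i^{(j)}$ by a part of size $i+j-1$ and colour $i$. This maps the monomials injectively to partitions, in $n-1$ colours, of integers $\le w-d$. Such partitions are counted by $P$. By Lemma 5.1 and (5.2), the number of these monomials is $O(\Phi_0(w-d))=O(\Phi_{b+2}(w))$.

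*Monomials with at most $d$ factors.* Give the coordinate $u_{i,j}$ the *height* $j+N+1\ge1$. For this grading, the polynomial ring of $\mathcal L_N$ has Hilbert series $P$. The residue of a monomial with $d'$ factors and $e$ derivatives has height
$$e-1+(N+1)d'\le w':=w+(N+1)d .$$

Let $I$ be the ideal of $Z$, and fix a monomial order refining the height. Modulo $I$, the polynomials of height $\le w'$ are spanned by the monomials of height $\le w'$ outside the initial ideal of $I$. The initial ideal has the same codimension as $I$ [Eis, Ch. 15]. The monomials outside it therefore have generating series $gP$, where the polynomial $g$ vanishes at $1$ to order $\ge\kappa$.

By Lemma 5.1 and (5.2), the restrictions to $Z$ of the second group span a space of dimension $O(\Phi_\kappa(w'))=O(\Phi_{b+2}(w))$. $\diamond$

**Proof of Prop. 2.4.** Choose $N\ge n$ with $S\subset\mathcal L_N$, and apply Lemma 5.2 with $\kappa=(N+2)(b+2)$. Lemma 5.3 bounds the contribution of $Z$. It remains to bound $\operatorname{cod}_w(S\cap\mathcal M_\rho)$ for each of finitely many decreasing $\rho$.

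For $f\in\mathfrak G_w$, the function $f\circ M_1\in\mathcal A_\rho$ has weight $\le w$. Let $\alpha(w)$ be the dimension of the part of $\mathcal A_\rho$ of weight $\le w$. We go through the cases of Cor. 3.3.

In case i), all functionals vanish on $\mathcal M_\rho$.

In case iii), Lemmas 3.2 and 5.1 give $\operatorname{cod}_w\mathcal M_\rho\le\alpha(w)=O(\Phi_{b+2}(w))$.

In case ii), $\mathcal M_\rho=\mathcal U$, and we may assume $S\cap\mathcal U\ne\emptyset$. As $S$ is not dense in $\mathcal U$, there is a nonzero $g\in\mathcal A_\rho$ vanishing on $M_1^{-1}(S)$. Let $g_k$ be its top homogeneous component, of weight $k\ge1$. Since $\mathcal A_\rho$ is a domain, the multiples of $g$ of weight $\le w$ form a space of dimension $\alpha(w-k)$. Thus
$$\operatorname{cod}_w(S\cap\mathcal U)\le\alpha(w)-\alpha(w-k).$$
The right side is a partial sum of the Hilbert series of $\mathcal A_\rho/(g_k)$. That series is $P$ times a product of $b+2$ factors of the form $1-s^m$. By Lemma 5.1, the partial sum is $O(\Phi_{b+2}(w))$.

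Adding these bounds and dividing by (5.1) proves the statement. $\diamond$

**Proof of Cor. 2.5.** i) A test is null by definition. We have $\dim(\mathfrak Z\cap\mathfrak G_w)\le w$, which is negligible with respect to (5.1). By Prop. 2.4, a test with bounded poles must be dense in $\mathcal U$.

ii) Let $S$ be null and dense in $\mathcal U$. Then $\mathfrak Z\subset\operatorname{Ann}S\subset\operatorname{Ann}\mathcal U$, and the last space is $\mathfrak Z$ by the Treves theorem.

iii) In Dickey's three families [D3, Eqs. (2)–(4)], the principal parts of $(u_2,u_3)$ are exactly
$$(-3x^{-2},\,3x^{-3}),\qquad(-6x^{-2},\,12x^{-3}),\qquad(-6x^{-2},\,0).$$
So the coordinate $u_{3,-2}$ vanishes on all of them. It does not vanish on $\mathcal U$. Indeed, take $\varphi=x+\beta x^2$, $v=\varphi_x/\varphi$ and $y=2v_x+v^2$. Then $\partial^3=(\partial^2+v\partial+y)(\partial-v)$, and the Bäcklund transform has
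$$u_3=y_x-vy=3x^{-3}-3\beta x^{-2}+\dots$$
The union of the three families is therefore not dense in $\mathcal U$, and i) applies. $\diamond$

## 6. The KdV case: proofs of Props. 2.6 and 2.7.

From now on $n=2$, and $\xi$ denotes the indeterminate corresponding to $q$. We use the standard basis $(H_k)_{k\ge0}$ of $\mathfrak Z$ [GD]. The functional $H_k$ has weight $2k+2$. Its variational derivative $R_k$ has weight $2k$ and obeys the Lenard recursion
$$R_0=1,\qquad 4\,\partial R_{k+1}=(\partial^3-4\xi\partial-2\xi_x)R_k .$$
Two consequences follow by induction:
$$R_k=\binom{-1/2}{k}\xi^k+\text{terms of degree}<k, \tag{6.1}$$
$$R_k(c/x^2)=\alpha_k(c)\,x^{-2k},\qquad\alpha_k(c)=\prod_{m=0}^{k-1}\frac{2m+1}{2m+2}\,\big(m(m+1)-c\big). \tag{6.2}$$
We also have $\partial H_k(q)/\partial q_j=\int R_k(q)\,x^j$.

**Proof of Prop. 2.6.** i) Each monomial in a density of $H_k$ has an even number of derivatives. On an even series it gives an even series, which has no residue. So even series are null.

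Assume (2.2), and look for a solution $\psi=x^{-m}\sum_{j\ge0}\psi_jx^j$ of $\psi_{xx}=(q+\lambda)\psi$ with $\psi_0=1$. The recursion is
$$j(j-2m-1)\,\psi_j=\sum_{i=1}^j(q_{i-2}+\lambda\delta_{i,2})\,\psi_{j-i}.$$
It gives $\psi_j=0$ for odd $j<2m+1$, so its right side vanishes at $j=2m+1$. Hence this solution exists, in addition to the one of order $m+1$. The operator is monodromy free, and is null by Prop. 2.3.

Conversely, let $q$ be null and not even. Let $k\ge0$ be minimal with $q_{2k-1}\ne0$. If we give $q_j$ the weight $j+2$, the polynomial $H_k(q)$ is homogeneous of weight $2k+1$. So each of its monomials contains one of $q_{-1},q_1,\dots,q_{2k-1}$. The last of these can only be multiplied by powers of $q_{-2}$. By (6.2),
$$0=H_k(q)=\alpha_k(q_{-2})\,q_{2k-1}.$$
Thus $q_{-2}=m(m+1)$ for some $0\le m<k$, and (2.2) holds.

ii) Let $q$ have order $-N$, with $N\ge3$. A monomial of $R_k$ with degree $d<k$ has a pole of order at most $Nd+2k-2d<Nk$. By (6.1), the leading term of $R_k(q)$ is therefore $\binom{-1/2}{k}q_{-N}^k\,x^{-Nk}$. It follows that
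$$H_k(q)=\binom{-1/2}{k}\,q_{-N}^k\,q_{Nk-1}+\text{a polynomial in the }q_j\text{ with }j<Nk-1 .$$
The equations $H_k(q)=0$, $k\ge0$, determine $q_{-1},q_{N-1},q_{2N-1},\dots$ in succession, and impose nothing else. $\diamond$

For the last statement we need an interpolation lemma.

**6.1 Lemma.** *Let $G$ be a differential polynomial in one indeterminate, whose monomials all have degree $d\ge2$ and contain $e$ derivatives in total. Assume that $e$ is odd and $e+1\le2kd$. If $\int G(r)=0$ for all even $r$ of order $-2k$, then $G$ is a total derivative.*

**Proof.** The symmetric $d$-linear map associated with $G$ sends $(x^{j_1},\dots,x^{j_d})$ to
$$g(j_1,\dots,j_d)\,x^{j_1+\dots+j_d-e},$$
where $g$ is a polynomial of degree $\le e$. The part of $g$ of degree $e$ is the symbol $\hat G$ of [GD]. In this representation $\partial$ acts as multiplication by $j_1+\dots+j_d$. So it suffices to show that this sum divides $\hat G$.

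The hypothesis is a polynomial identity, so it extends to all even $r$ of order $\ge-2k$. By polarization, $g$ vanishes at $j_i=2m_i-2k$ whenever the $m_i$ are nonnegative integers with sum $\mu:=(e-1)/2+kd$. By assumption $\mu\ge e$.

A polynomial of degree $\le\mu$ in $m_1,\dots,m_{d-1}$ is zero if it vanishes at all nonnegative integer points with sum $\le\mu$. Hence $g$ vanishes on the hyperplane $j_1+\dots+j_d=e-1$. So $j_1+\dots+j_d-e+1$ divides $g$, and $j_1+\dots+j_d$ divides $\hat G$. $\diamond$

**Proof of Prop. 2.7.** Let $r$ be even, and put $\sigma:=r_x/(2r)$ and $v:=r-\sigma$. Then $v_x+v^2=r^2+\sigma^2-\sigma_x$ is even, hence null. Its Bäcklund transform $-v_x+v^2$ is the series (2.3). So $\mathcal E_k$ is null by Lemma 3.1.

Now let $f\in\mathfrak G_{6k+2}$ vanish on $\mathcal E_k$. The set $\mathcal E_k$ is invariant under $q(x)\mapsto t^2q(tx)$, so we may assume that $f$ is homogeneous, of weight $w\le6k+2$. By (6.1), after subtracting an element of $\mathfrak Z$ we may also assume that every monomial of its density contains a derivative. We must prove that $f=0$.

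Suppose not, and let $f_d=\int F_d\ne0$ be the component of highest degree $d$. Its monomials contain $e=w-2d\ge1$ derivatives. We have $d\ge2$, since linear terms with derivatives integrate to zero; thus $e\le6k-2$. The variational derivative $E$ of $f_d$ is nonzero, of degree $d-1$, with $e$ derivatives.

Replacing $r$ by $tr$ in (2.3) gives $t^2r^2-2tr_x+\tau$, with $\tau$ independent of $t$. On this series $f$ vanishes identically in $t$. The coefficients of $t^{2d}$ and $t^{2d-1}$ yield
$$\int F_d(r^2)=0,\qquad\int E(r^2)\,r_x=0 \tag{6.3}$$
for all even $r$ of order $-2k$. Let $\eta$ be a new differential indeterminate, and put $\xi=\eta^2$.

*Suppose $e$ is odd.* Lemma 6.1 applies to $F_d(\eta^2)$, which has degree $2d\ge4$. So this is a total derivative, and its variational derivative $2\eta E(\eta^2)$ vanishes. This contradicts $E\ne0$.

*Suppose $e$ is even.* Lemma 6.1 applies to $E(\eta^2)\eta_x$, which has degree $2d-1\ge3$ and $e+1\le6k-1$ derivatives. So its variational derivative vanishes too. Put $E_j:=\partial E/\partial\xi^{(j)}$. The operator $\sum_jE_j\partial^j$ is self-adjoint, because $E$ is a variational derivative. The vanishing just obtained therefore reads
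$$\sum_jE_j\,\Delta_j=0,\qquad\Delta_j:=\xi^{(j+1)}-2\eta\,\eta^{(j+1)}. \tag{6.4}$$
By the Leibniz rule, $\Delta_0=0$ and $\Delta_1=\xi_x^2/(2\xi)$. For $j\ge2$,
$$\Delta_j=(j+1)\frac{\xi_x}{2\xi}\,\xi^{(j)}+\text{a polynomial in }\xi^{\pm1},\xi_x,\dots,\xi^{(j-1)} .$$

Order the monomials lexicographically by their exponents of $\xi^{(j)}$, $j\ge2$, the highest derivative coming first. The degree and the number of derivatives in $E$ are fixed, so these exponents distinguish its monomials. Let $\Omega=c\prod_j(\xi^{(j)})^{m_j}$ be the leading term of $E$. The leading term on the left of (6.4) is
$$\Big(m_1+\sum_{j\ge2}(j+1)m_j\Big)\frac{\xi_x}{2\xi}\,\Omega ,$$
which is nonzero because $e\ge1$. This is again a contradiction, so $f=0$.

If $I$ is infinite, every functional lies in $\mathfrak G_{6k+2}$ for some $k\in I$. Hence $\bigcup_{k\in I}\mathcal E_k$ is a test. If $I$ is finite, this union has bounded poles and does not meet $\mathcal U$, so it is not a test by Cor. 2.5. $\diamond$

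## References.

[BJM] K. Bringmann, C. Jennings-Shaffer, K. Mahlburg, *On a Tauberian theorem of Ingham and Euler–Maclaurin summation*, arXiv:1910.03036.

[D1] L. A. Dickey, *On Treves' algebraic characterization of the KdV hierarchy*, arXiv:nlin/0304013.

[D2] L. A. Dickey, *On a generalization of the Treves criterion for KdV hierarchy to higher hierarchies*, Lett. Math. Phys. **65** (2003), 187–197.

[D3] L. A. Dickey, *On the Treves criterion for the Boussinesq and other GD hierarchies*, arXiv:nlin/0407016.

[D4] L. A. Dickey, *Proof of the Treves theorem on the KdV hierarchy*, Ann. Inst. Fourier **55** (2005), 2015–2023.

[DG] J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. **103** (1986), 177–240.

[Eis] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[GD] I. M. Gelfand, L. A. Dickey, *Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations*, Russian Math. Surveys **30** (1975), no. 5.

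[GN] P. G. Grinevich, S. P. Novikov, *Spectrally meromorphic operators and nonlinear systems*, Russian Math. Surveys **69** (2014), 924–926; arXiv:1409.6349.

[Inc] E. L. Ince, *Ordinary Differential Equations*, Dover, 1956.

[Lan] S. Lang, *Hilbert's Nullstellensatz in infinite-dimensional space*, Proc. Amer. Math. Soc. **3** (1952), 407–410.

[MP1] C. Morosi, L. Pizzocchero, *On a theorem by Treves*, arXiv:nlin/0405007.

[MP2] C. Morosi, L. Pizzocchero, *On the Treves theorem for the AKNS equation*, arXiv:nlin/0407025.

[MV] E. Mukhin, A. Varchenko, *Miura opers and critical points of master functions*, arXiv:math/0312406.

[Tre] F. Treves, *An algebraic characterization of the Korteweg–de Vries hierarchy*, Duke Math. J. **108** (2001), 251–294.

[VW] A. Varchenko, D. Wright, *Critical points of master functions and integrable hierarchies*, arXiv:1207.2274.

[Wil] G. Wilson, *On two constructions of conservation laws for Lax equations*, Quart. J. Math. Oxford **32** (1981), 491–512.
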